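\documentclass[12pt, twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lm}[dfn]{Lemma}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{para}[dfn]{}
\newtheorem*{introA}{Corollary \ref{best}}
\newtheorem*{introB}{Theorem \ref{main}}
\newtheorem*{introC}{Theorem \ref{extremal}}
\numberwithin{equation}{dfn}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\irk}{\operatorname{irk}}
\newcommand{\ark}{\operatorname{ark}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Slice rank and analytic rank]{The best constant in the comparison of slice rank and analytic rank}
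\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least constant $C$ such that the slice rank of every trilinear form over every finite field is at most $C$ times its analytic rank. It is $1/\log_2(4/3)=2.409\ldots$. Equivalently, in the critical case of the field with two elements, a form of slice rank $n$ has bias at most $(3/4)^n$. The best explicit bound we know of that was valid over all finite fields, due to Lampert, had leading constant $5$, and he asked for an elementary proof with leading constant $3$. Our proof is elementary. It bounds the whole Laplace transform of the rank of a random matrix slice, by means of a maximum principle. Finally, we show that the only extremal forms over $\F_2$ are the diagonal ones.
\end{abstract}

\maketitle

\section*{Introduction}

This paper finds the exact rate of exchange between two measures of the complexity of a trilinear form. Let $k$ be a field with $q$ elements and let
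$$T:X\times Y\times Z\to k$$
be a trilinear form on finite dimensional vector spaces. The first measure is algebraic. The \textit{slice rank} $\srk T$ \cite{tao} is the least number of terms in an expression for $T$ as a sum of products, each of a linear form in one variable and a bilinear form in the other two. The second measure is statistical. The \textit{bias} of $T$ is the probability that $T(x,y,\cdot)$ vanishes identically, and the \textit{analytic rank} \cite{gw} is
$$\ark T=-\log_q\bias T\,.$$
It is known, and not hard to prove, that $\ark T\le\srk T$ \cite{kz, lovett}. An inequality in the other direction says that bias can only be caused by algebraic structure.

Such inequalities have been found by two methods. The first is geometric. Adiprasito, Kazhdan and Ziegler \cite{akz} and Cohen and Moshkovitz \cite{cm1} obtained linear bounds by studying the variety $\{T(x,y,\cdot)=0\}$ over an algebraic closure, and then descending to $k$ with the help of Derksen's work in geometric invariant theory \cite{derksen}. The constant in \cite{cm1} is $8.13$ for $q\ne2$. For fields which are large in terms of the analytic rank, \cite{cm2} gives leading constant $3$. Geometric methods lose the most over the smallest fields, where the dimension of a variety is a poor guide to its number of points.

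The second method is linear algebra. It goes back to the observation of Flanders \cite{flanders} that, over a large enough field, every member of a linear space of matrices sends the kernel of a member of maximal rank into the image of that member. This fails over small fields (\ref{flanders}), but Haramaty and Shpilka \cite{hs} found a substitute in which restriction to the kernel and cokernel halves the ranks. Building on their lemma, Lampert \cite{lampert} proved that
$$\srk T\le 5\ark T+4\log_q(\ark T+1)+29$$
for every $q$, and that the linear forms in the decomposition may be obtained from $T$ by fixing two variables. He asked for an elementary proof of the bound $3\ark T+o(\ark T)$.

We answer this question, with a smaller constant and no error term, and the constant we obtain is the best one.

\begin{introA}
Every trilinear form $T$ over a finite field satisfies
$$\srk T\le\frac{\ark T}{\log_2(4/3)}\,.$$
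The linear forms in a decomposition of this length may be obtained from $T$ by fixing two variables. Over $\F_2$, equality holds for forms of every slice rank.
\end{introA}

Here is the plan of the paper, with the remaining statements and an indication of the proofs. For $x\in X$ let $r(x)$ be the rank of the bilinear form $T(x,\cdot,\cdot)$. In section \ref{Res} we attach to each $h\in X$ two smaller forms, by restricting $Y$ or $Z$ to the corresponding kernel of $T(h,\cdot,\cdot)$. This is the operation used in \cite{flanders, hs, lampert}, except that we restrict one side at a time, and we do so for every $h$ rather than for an $h$ of maximal rank. A classical inequality of Marsaglia \cite{marsaglia} bounds $r(x)+r(x+h)$ from below in terms of the two restrictions.

The bias is the value at $s=1$ of the function
$$\Phi_T(s)=\E_x\,q^{-s\,r(x)}\,,$$
which we call the \textit{rank transform}. In section \ref{Comp} we compute it for diagonal forms. Over $\F_2$ this produces the function
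$$f(s)=1-\log_2(1+2^{-s})\,,$$
which satisfies a functional equation relating its values at three points. Section \ref{Max} is devoted to:

\begin{introB}
For every trilinear form $T$ over a field with $q$ elements and every real $s\ge0$,
$$\Phi_T(s)\le q^{-f(s)\srk T}\,.$$
\end{introB}

\noindent Although we are mainly interested in $s=1$, the proof needs all values of $s$ at once. By induction, the results of section \ref{Res} bound the autocorrelation of $q^{-s\,r}$ at each $h$. Averaging over $h$ shows that $\Phi_T$ satisfies an inequality of the same shape as the functional equation of $f$. The theorem is evident at $s=0$ and at $s=\infty$, and a maximum principle gives it in between.

In section \ref{Ext} we follow the cases of equality through this argument and prove:

\begin{introC}
A trilinear form $T$ over $\F_2$ satisfies $\bias T=(3/4)^{\srk T}$ if and only if it is diagonal. The same is true of equality in Theorem \ref{main} at any $s>0$.
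\end{introC}

\noindent Finally, section \ref{Cons} contains a lower tail estimate for the rank of a random slice, and applications to cubic polynomials and to $p$-groups of class two.

Two problems are left open. We do not determine the best constant for an individual field with $q>2$ elements; it lies between $1/\log_q\big(q^2/(2q-1)\big)$ and our constant. Also, we treat only trilinear forms. For forms of higher order the slice rank must be replaced by the partition rank; see \cite{cm2, mz1, mz2, cy}. A decomposition then involves more than restriction to subspaces, and our induction does not apply as it stands. It would be interesting to know whether the diagonal forms over $\F_2$ are still the extremal ones.

\subsection*{Notations and conventions}

\begin{para}
Throughout, $k$ is a finite field with $q$ elements and all vector spaces are finite dimensional over $k$. The symbols $\E$ and $\Pr$ refer to independent, uniformly distributed variables.
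\end{para}

\begin{para}\label{slices}
Given a trilinear form $T:X\times Y\times Z\to k$ and $x\in X$, we write
$$A_x:Y\to Z^*,\qquad y\mapsto T(x,y,\cdot)\,,$$
and $r(x)=\rk A_x$. The map $x\mapsto A_x$ is linear. A random $y$ lies in the kernel of $A_x$ with probability $q^{-r(x)}$, so
$$\bias T=\E_x\,q^{-r(x)}\,.$$
\end{para}

\begin{para}\label{null}
A \textit{null triple} for $T$ is a triple of subspaces $X'\subset X$, $Y'\subset Y$, $Z'\subset Z$ such that $T$ vanishes on $X'\times Y'\times Z'$. Its \textit{codimension} is the sum of the three codimensions. The linear factors in a slice rank decomposition cut out a null triple. Conversely, given a null triple, choose independent linear forms which cut out its members and extend them to bases of $X^*,Y^*,Z^*$. Every monomial of $T$ then contains one of the chosen forms. Hence $\srk T$ is the least codimension of a null triple.
\end{para}

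\section{Restrictions}\label{Res}

Fix a trilinear form $T:X\times Y\times Z\to k$. In order to keep track of where the linear forms in a decomposition come from, we introduce a variant of the slice rank.

\begin{dfn}\label{internal}
A null triple $(X',Y',Z')$ is \textbf{internal} if $X'$ is the common zero set of some family of linear forms of the shape $T(\cdot,y,z)$, and likewise $Y'$ and $Z'$ for forms of the shapes $T(x,\cdot,z)$ and $T(x,y,\cdot)$. Empty families are allowed. The \textbf{internal rank} $\irk T$ is the least codimension of an internal null triple.
\end{dfn}

Internal null triples exist, as we shall see in \ref{ranks}(i). By \ref{null} we have $\srk T\le\irk T$, and $T$ has a decomposition with $\irk T$ terms whose linear factors are obtained from $T$ by fixing two variables.

\begin{dfn}\label{restr}
For $h\in X$ let
$$Y_h=\{y: T(h,y,\cdot)=0\}\,,\qquad Z_h=\{z:T(h,\cdot,z)=0\}\,.$$
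Both have codimension $r(h)$. The \textbf{restrictions of $T$ at $h$} are
$$T'_h=T|_{X\times Y_h\times Z}\,,\qquad T''_h=T|_{X\times Y\times Z_h}\,.$$
We write $r'_h(x)$ and $r''_h(x)$ for the ranks of their slices at $x\in X$.
\end{dfn}

\begin{lm}\label{ranks}
Let $R$ stand for either $\srk$ or $\irk$.
\begin{itemize}
\item[(i)] If $X_0=\{x:A_x=0\}$, then $R(T)\le\codim X_0$.
\item[(ii)] For every $h\in X$, both $R(T'_h)$ and $R(T''_h)$ are at least $R(T)-r(h)$.
\end{itemize}
\end{lm}

\begin{proof}
The subspace $X_0$ is cut out by the family of all forms $T(\cdot,y,z)$. So $(X_0,Y,Z)$ is an internal null triple, which gives (i).

A null triple $(X',Y',Z')$ for $T'_h$ is also a null triple for $T$, and its codimension goes up by $r(h)$. Suppose it is internal for $T'_h$. Then $X'$ and $Z'$ are cut out by forms of the required shapes. The subspace $Y'$ is cut out in $Y_h$ by restrictions of forms $T(x,\cdot,z)$, and $Y_h$ is cut out in $Y$ by the forms $T(h,\cdot,z)$. So the triple is internal for $T$. The same argument applies to $T''_h$.
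\end{proof}

The next lemma is equivalent to Marsaglia's lower bound for the rank of a sum of matrices \cite{marsaglia}. We include the proof.

\begin{lm}\label{mars}
Let $A,B:Y\to W$ be linear maps and let $\pi:W\to W/\im B$ be the projection. Then
$$\rk A+\rk(A+B)\ \ge\ \rk B+\rk(A|_{\ker B})+\rk(\pi A)\,.$$
\end{lm}

\begin{proof}
The left side is the dimension of $\im A+\im(A+B)$ plus the dimension of $\im A\cap\im(A+B)$. The first of these spaces equals $\im A+\im B$, and has dimension $\rk B+\rk(\pi A)$. The second contains $A(\ker B)$, because $A$ and $A+B$ agree on $\ker B$.
\end{proof}

\begin{cor}\label{twopoint}
For all $x,h\in X$,
$$r(x)+r(x+h)\ \ge\ r(h)+r'_h(x)+r''_h(x)\,.$$
\end{cor}

\begin{proof}
Apply \ref{mars} with $A=A_x$ and $B=A_h$. We have $\ker A_h=Y_h$. The image of $A_h$ is the annihilator of $Z_h$, so $\pi$ is the restriction map $Z^*\to Z_h^*$.
\end{proof}

\begin{rmk}\label{flanders}
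Over a small field, restriction at an element of maximal rank need not kill the form. For example, let $k=\F_2$, $X=k^2$ and $A_x=\operatorname{diag}(x_1,x_2,x_1+x_2)$. Every nonzero slice has rank $2$. If $h=(1,0)$ and $x=(0,1)$, then $A_x$ does not send the kernel of $A_h$ into the image of $A_h$. Corollary \ref{twopoint} requires no hypothesis on $k$ or on $h$.
\end{rmk}

\section{The comparison function}\label{Comp}

We keep the form $T$ and the notation of \ref{slices}.

\begin{dfn}
The \textbf{rank transform} of $T$ is the function
$$\Phi_T(s)=\E_x\,q^{-s\,r(x)}$$
of a real variable $s\ge0$.
\end{dfn}

\begin{para}\label{values}
The function $\Phi_T$ is continuous and positive. With $X_0$ as in \ref{ranks}, we have
$$\Phi_T(0)=1\,,\qquad\Phi_T(1)=\bias T\,,\qquad\lim_{s\to\infty}\Phi_T(s)=q^{-\codim X_0}\,.$$
\end{para}

\subsection*{Examples (\ref{diag} -- \ref{oneslice})}

\begin{para}\label{diag}
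We call $T$ \textit{diagonal of size $n$} if
$$T(x,y,z)=\sum_{i=1}^n\alpha_i(x)\beta_i(y)\gamma_i(z)\,,$$
where each of the three families of linear forms $(\alpha_i)$, $(\beta_i)$, $(\gamma_i)$ is linearly independent. The zero form is diagonal of size $0$. For such a form, $r(x)$ is the number of $i$ with $\alpha_i(x)\ne0$. Therefore
$$\Phi_T(s)=\Big(\frac{1+(q-1)q^{-s}}{q}\Big)^n\,,\qquad\bias T=\Big(\frac{2q-1}{q^2}\Big)^n\,.$$

The slice rank is $n$ \cite{tao}. To recall why, let $(X',Y',Z')$ be a null triple with codimensions $a,b,c$. At least $n-a$ of the $\alpha_i$ remain independent on $X'$, so some $x\in X'$ has $r(x)\ge n-a$. The slice at $x$ vanishes on $Y'\times Z'$, so $r(x)\le b+c$. Thus $a+b+c\ge n$.
\end{para}

\begin{para}\label{oneslice}
At the other extreme, let $T$ be the product of a nonzero linear form on $X$ and a bilinear form of rank $m\ge1$ on $Y\times Z$. Then $\srk T=1$, and $\bias T$ tends to $1/q$ as $m\to\infty$. So the constant in the easy inequality $\ark T\le\srk T$ cannot be improved.
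\end{para}

\begin{dfn}\label{f}
The \textbf{comparison function} is
$$f(s)=1-\log_2(1+2^{-s})\,,\qquad s\ge0\,.$$
\end{dfn}

The base in this definition is $2$ whatever the value of $q$. The function $f$ is continuous and increasing, with
$$f(0)=0\,,\qquad f'(0)=\tfrac12\,,\qquad f(1)=\log_2(4/3)\,,\qquad\lim_{s\to\infty}f(s)=1\,.$$
By \ref{diag}, a diagonal form of size $n$ over $\F_2$ has rank transform $2^{-nf(s)}$.

\begin{lm}\label{funceq}
Let $\sigma>0$ and put $\tau=\sigma-f(2\sigma)$. Then $0<\tau<\sigma$, and
$$2f(\sigma)=f(2\sigma)+f(\tau)\,.$$
\end{lm}

\begin{proof}
Put $u=2^{-\sigma}$, so that $0<u<1$. Then
$$2^{-f(\sigma)}=\frac{1+u}2\,,\qquad 2^{-f(2\sigma)}=\frac{1+u^2}2\,,\qquad 2^{-\tau}=\frac{2u}{1+u^2}\,.$$
The last of these numbers lies strictly between $u$ and $1$, which proves the first assertion. Moreover,
$$2^{-f(\tau)}=\frac{1+2^{-\tau}}2=\frac{(1+u)^2}{2(1+u^2)}\,.$$
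Multiplying by $2^{-f(2\sigma)}$ gives $(1+u)^2/4=2^{-2f(\sigma)}$.
\end{proof}

\section{The maximum principle}\label{Max}

In this section $R$ stands for either $\srk$ or $\irk$. The only properties of $R$ that we use are those listed in \ref{ranks}.

\begin{thm}\label{main}
For every trilinear form $T$ over $k$ and every real $s\ge0$,
$$\Phi_T(s)\le q^{-f(s)R(T)}\,.$$
\end{thm}

The proof occupies paragraphs \ref{auto} -- \ref{finish}.

\begin{para}\label{auto}
For $\sigma>0$ and $h\in X$, define the autocorrelation
$$C_\sigma(h)=\E_x\,q^{-\sigma(r(x)+r(x+h))}\,.$$
If $x$ and $h$ are independent and uniform, then so are $x$ and $x+h$. Hence
\begin{equation}\label{mean}
\E_h\,C_\sigma(h)=\Phi_T(\sigma)^2\,.
\end{equation}
If $r(h)=0$, then $A_{x+h}=A_x$ for all $x$, and so
\begin{equation}\label{zero}
C_\sigma(h)=\Phi_T(2\sigma)\,.
\end{equation}
\end{para}

\begin{lm}\label{step}
Let $\sigma>0$, let $\tau=\sigma-f(2\sigma)$ and let $h\in X$. Suppose that the theorem holds for $T'_h$ and $T''_h$. Then
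$$C_\sigma(h)\le q^{-f(2\sigma)R(T)-\tau\,r(h)}\,.$$
\end{lm}

\begin{proof}
We have
\begin{align}
C_\sigma(h)&\le q^{-\sigma r(h)}\ \E_x\big[q^{-\sigma r'_h(x)}\,q^{-\sigma r''_h(x)}\big]\label{s1}\\
&\le q^{-\sigma r(h)}\,\big(\Phi_{T'_h}(2\sigma)\,\Phi_{T''_h}(2\sigma)\big)^{1/2}\label{s2}\\
&\le q^{-\sigma r(h)}\,q^{-f(2\sigma)(R(T)-r(h))}\,.\label{s3}
\end{align}
Here \eqref{s1} follows from \ref{twopoint}, and \eqref{s2} is the Cauchy--Schwarz inequality. For \eqref{s3} we use the hypothesis, \ref{ranks}(ii), and the fact that $f(2\sigma)>0$. The last expression is the asserted bound.
\end{proof}

\begin{para}\label{setup}
We now prove the theorem by induction on $\dim Y+\dim Z$. If $r(h)>0$, this sum is smaller for $T'_h$ and $T''_h$ than for $T$. So we may assume that \ref{step} applies to every $h$ with $r(h)>0$. When the sum is zero there is no such $h$, so no separate base case is needed.

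Write $n=R(T)$ and
$$D(s)=\log_q\Phi_T(s)+nf(s)\,.$$
We must show that $D\le0$. The function $D$ is continuous on $[0,\infty)$. By \ref{values} and \ref{ranks}(i),
$$D(0)=0\,,\qquad\lim_{s\to\infty}D(s)=n-\codim X_0\le0\,.$$
Suppose that $D$ takes a positive value. Then it attains a maximum $\delta>0$, and the set of points at which it does so is a compact subset of $(0,\infty)$. Let $\sigma$ be the least point of this set, and put $\tau=\sigma-f(2\sigma)$.
\end{para}

\begin{para}\label{finish}
We claim that for every $h\in X$,
$$C_\sigma(h)\le q^{\,\delta-nf(2\sigma)-\tau\,r(h)}\,.$$
If $r(h)>0$, this follows from \ref{step}, since $\delta>0$. If $r(h)=0$, it follows from \eqref{zero}, since $D(2\sigma)\le\delta$. Averaging over $h$ and using \eqref{mean}, we obtain
$$\Phi_T(\sigma)^2\le q^{\,\delta-nf(2\sigma)}\,\Phi_T(\tau)\,.$$
Since $D(\sigma)=\delta$, taking logarithms gives
$$2\delta-2nf(\sigma)\ \le\ \delta-nf(2\sigma)+D(\tau)-nf(\tau)\,.$$
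By \ref{funceq} the terms containing $n$ cancel, leaving $\delta\le D(\tau)$. So $D$ attains its maximum at $\tau$. But $0<\tau<\sigma$, which contradicts the choice of $\sigma$. This proves Theorem \ref{main}.\qed
\end{para}

\begin{cor}\label{best}
Every trilinear form $T$ over a finite field satisfies
$$\srk T\le\irk T\le\frac{\ark T}{\log_2(4/3)}\,.$$
Over $\F_2$, equality holds throughout for forms of every slice rank.
\end{cor}

\begin{proof}
Take $s=1$ and $R=\irk$ in \ref{main}. By \ref{diag}, a diagonal form of size $n$ over $\F_2$ has slice rank $n$ and analytic rank $n\log_2(4/3)$.
\end{proof}

In particular, the constant cannot be lowered even if an error term $o(\ark T)$ is allowed.

\section{Extremal forms}\label{Ext}

In this section $k=\F_2$ and $R=\srk$. We say that $T$ is \textit{extremal at} $\sigma>0$ if $\Phi_T(\sigma)=2^{-f(\sigma)\srk T}$. Thus $T$ is extremal at $1$ if and only if its bias is $(3/4)^{\srk T}$.

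\begin{thm}\label{extremal}
Let $\sigma>0$. A trilinear form over $\F_2$ is extremal at $\sigma$ if and only if it is diagonal.
\end{thm}

Diagonal forms are extremal by \ref{diag}. The converse is proved in \ref{e1} -- \ref{e4}, by induction on $n=\srk T$ and for all $\sigma$ together. If $n=0$ then $T=0$. So suppose that $n\ge1$ and that $T$ is extremal at $\sigma$.

\begin{para}\label{e1}
Now that Theorem \ref{main} is known, Lemma \ref{step} applies to every $h\in X$. Together with \eqref{mean}, \ref{main} and \ref{funceq}, it gives
$$\Phi_T(\sigma)^2=\E_h\,C_\sigma(h)\le2^{-nf(2\sigma)}\Phi_T(\tau)\le2^{-n(f(2\sigma)+f(\tau))}=2^{-2nf(\sigma)}\,.$$
The two ends are equal. Hence equality holds in \ref{step} for every $h$.

Taking $h=0$ and using \eqref{zero}, we find that $T$ is extremal at $2\sigma$. By repetition it is extremal at $2^j\sigma$ for all $j\ge0$. So the two polynomials
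$$\E_x\,u^{r(x)}\qquad\text{and}\qquad\Big(\frac{1+u}2\Big)^n$$
agree at infinitely many values of $u$, and are equal. Comparing coefficients of $u$, we see that some $h\in X$ has $r(h)=1$.
\end{para}

\begin{para}\label{e2}
Fix such an $h$, and write $T(h,y,z)=\beta(y)\gamma(z)$. Then $Y_h=\ker\beta$ and $Z_h=\ker\gamma$. We drop the subscript $h$ from $T',T'',r',r''$. Each of \eqref{s1} -- \eqref{s3} is an equality, and we read off the consequences.

Equality in \eqref{s3} forces $T'$ and $T''$ to have slice rank $n-1$ and to be extremal at $2\sigma$. By induction they are diagonal, of size $n-1$.

Equality in \eqref{s2} means that the functions $2^{-\sigma r'}$ and $2^{-\sigma r''}$ on $X$ are proportional. They agree at $0$, so $r'=r''$.

Equality in \eqref{s1} then says that
\begin{equation}\label{tight}
r(x)+r(x+h)=1+2r'(x)\qquad\text{for all }x\in X\,.
\end{equation}
\end{para}

\begin{para}\label{e3}
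We claim that $\gamma\notin A_x(Y_h)$ for every $x\in X$. Replacing $x$ by $x+h$ changes neither $A_x(Y_h)$ nor $r'(x)$, and both $r(x)$ and $r(x+h)$ are at least $r'(x)$. By \eqref{tight} we may therefore assume that $r(x)=r'(x)$, and so $r(x)=r''(x)$. But $r''(x)$ is the dimension of the image of $\im A_x$ in $Z^*/\langle\gamma\rangle$. Hence $\gamma\notin\im A_x$, and the claim follows.

Write
$$T'=\sum_{i=1}^{n-1}\alpha_i\beta_i\gamma_i$$
as in \ref{diag}, with $\beta_i\in Y_h^*$. If $x$ is chosen so that every $\alpha_i(x)=1$, then $A_x(Y_h)$ is the span of the $\gamma_i$. By the claim, $\gamma$ lies outside this span. So there is a $z_0\in Z$ with $\gamma(z_0)=1$ and $\gamma_i(z_0)=0$ for all $i$. In particular,
$$T(x,y,z_0)=0\qquad\text{for all }x\in X,\ y\in Y_h\,.$$
Exchanging the roles of $Y$ and $Z$, and using $T''$ in place of $T'$, we obtain a $y_0\in Y$ with $\beta(y_0)=1$ and
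$$T(x,y_0,z)=0\qquad\text{for all }x\in X,\ z\in Z_h\,.$$
\end{para}

\begin{para}\label{e4}
Put $\alpha=T(\cdot,y_0,z_0)$. Since $Z=\langle z_0\rangle\oplus Z_h$, the last display gives $T(x,y_0,z)=\alpha(x)\gamma(z)$ for all $x$ and $z$. Extend each $\beta_i$ to $Y=\langle y_0\rangle\oplus Y_h$ by setting $\beta_i(y_0)=0$. Then
$$T=\alpha\beta\gamma+\sum_{i=1}^{n-1}\alpha_i\beta_i\gamma_i\,,$$
because the two sides agree when $y=y_0$ and when $y\in Y_h$.

The form $T'(h,\cdot,\cdot)$ is zero, so every $\alpha_i$ vanishes at $h$, whereas $\alpha(h)=\beta(y_0)\gamma(z_0)=1$. Thus $\alpha,\alpha_1,\dots,\alpha_{n-1}$ are independent. Evaluation at $y_0$ and at $z_0$ shows the same for the other two families. Hence $T$ is diagonal. This proves Theorem \ref{extremal}.\qed
\end{para}

\section{Consequences}\label{Cons}

We return to an arbitrary finite field. Theorem \ref{main} says more than Corollary \ref{best}: it controls the whole lower tail of the rank of a random slice. Let
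$$H(\theta)=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)$$
be the binary entropy function.

\begin{cor}\label{tail}
Let $T$ have slice rank $n$. Then $\E_x\,r(x)\ge n/2$, and for $0<\theta\le1/2$,
$$\Pr_x\,[\,r(x)\le\theta n\,]\le q^{-(1-H(\theta))\,n}\,.$$
\end{cor}

\begin{proof}
By Jensen's inequality and \ref{main}, we have $s\,\E_x\,r(x)\ge nf(s)$ for $s>0$. Divide by $s$ and let $s\to0$ to get the first assertion. By Markov's inequality and \ref{main}, the probability in the second is at most $q^{-n(f(s)-s\theta)}$ for every $s\ge0$. If $2^{-s}=\theta/(1-\theta)$, then $f(s)-s\theta=1-H(\theta)$.
\end{proof}

For a diagonal form over $\F_2$ the rank $r(x)$ is binomially distributed, so neither the factor $1/2$ nor the exponent $1-H(\theta)$ can be improved over that field.

The remaining two statements are standard ways of applying a comparison between the two ranks, and only the constants are new. The first concerns the structure of biased cubic polynomials, a problem studied in \cite{hs}.

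\begin{cor}
Let $p$ be a prime and let $P:\F_p^m\to\F_p$ be a polynomial of degree at most $3$. Suppose that
$$\varepsilon=\big|\E_x\,e^{2\pi iP(x)/p}\big|>0\,.$$
Then there is a subspace of codimension at most $9.64\log_p(1/\varepsilon)$ on every coset of which $P$ agrees with a polynomial of degree at most $2$.
\end{cor}

\begin{proof}
Write $\Delta_aP(x)=P(x+a)-P(x)$. The third difference $T(a,b,c)=\Delta_a\Delta_b\Delta_cP$ does not depend on $x$, and is a trilinear form. We have
$$\Delta_a\Delta_bP(x)=T(a,b,x)+\Delta_a\Delta_bP(0)\,.$$
Two applications of the Cauchy--Schwarz inequality give
$$\varepsilon^4\le\E_{a,b}\,\big|\E_x\,e^{2\pi i\Delta_a\Delta_bP(x)/p}\big|=\bias T\,.$$
By \ref{best}, $T$ has a null triple of codimension at most
$$\frac{4\log_p(1/\varepsilon)}{\log_2(4/3)}\le9.64\log_p(1/\varepsilon)\,.$$
All third differences of $P$ along the intersection of its three members vanish, so this intersection is the required subspace.
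\end{proof}

The second is an explicit form, for a special class of groups, of P.~M.~Neumann's theorem \cite{neumann} on groups in which many pairs of elements commute.

\begin{cor}
Let $G$ be a finite $p$-group such that $G/Z(G)$ and the derived subgroup $G'$ are elementary abelian. Let $\varepsilon$ be the probability that two random elements of $G$ commute. Then $G$ has a normal subgroup $N$ with
$$|G:N|\cdot|N'|\le\varepsilon^{-1/\log_2(4/3)}\,.$$
\end{cor}

\begin{proof}
Put $V=G/Z(G)$. Since $G'$ is central, the formula $T(x,y,\lambda)=\lambda([x,y])$ defines a trilinear form on $V\times V\times(G')^*$ over $\F_p$. Its bias is $\varepsilon$. Choose a null triple $(V_1,V_2,\Lambda)$ with codimensions $a,b,c$ satisfying $a+b+c=\srk T$. Let $N$ be the preimage of $V_1\cap V_2$ in $G$. It is normal, of index at most $p^{a+b}$. Its derived subgroup lies in the annihilator of $\Lambda$, which has order $p^c$. Now apply \ref{best}.
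\end{proof}

\begin{thebibliography}{99}

\bibitem{akz} K.~Adiprasito, D.~Kazhdan and T.~Ziegler, \textit{On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem{cy} Q.~Chen and K.~Ye, \textit{Partition rank and analytic rank over finite field}, arXiv:2611.30721.

\bibitem{cm1} A.~Cohen and G.~Moshkovitz, \textit{Structure vs.\ randomness for bilinear maps}, Discrete Anal. (2022), Paper No.~12.

\bibitem{cm2} A.~Cohen and G.~Moshkovitz, \textit{Partition and analytic rank are equivalent over large fields}, Duke Math. J. \textbf{172} (2023).

\bibitem{derksen} H.~Derksen, \textit{The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory \textbf{16} (2022), 1071--1097.

\bibitem{flanders} H.~Flanders, \textit{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{gw} W.~T.~Gowers and J.~Wolf, \textit{Linear forms and higher-degree uniformity for functions on $\F_p^n$}, Geom. Funct. Anal. \textbf{21} (2011), 36--69.

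\bibitem{hs} E.~Haramaty and A.~Shpilka, \textit{On the structure of cubic and quartic polynomials}, Proceedings of STOC 2010, 331--340.

\bibitem{kz} D.~Kazhdan and T.~Ziegler, \textit{Approximate cohomology}, Selecta Math. (N.S.) \textbf{24} (2018), 499--509.

\bibitem{lampert} A.~Lampert, \textit{Slice rank and analytic rank for trilinear forms}, Discrete Anal. (2025), Paper No.~25; arXiv:2404.19704.

\bibitem{lovett} S.~Lovett, \textit{The analytic rank of tensors and its applications}, Discrete Anal. (2019), Paper No.~7.

\bibitem{marsaglia} G.~Marsaglia, \textit{Bounds on the rank of the sum of matrices}, Transactions of the Fourth Prague Conference on Information Theory, Statistical Decision Functions, Random Processes (1967), 455--462.

\bibitem{mz1} G.~Moshkovitz and D.~G.~Zhu, \textit{Quasi-linear relation between partition and analytic rank}, arXiv:2211.05780.

\bibitem{mz2} G.~Moshkovitz and D.~G.~Zhu, \textit{Schur complements for tensors and multilinear commutative rank}, arXiv:2603.11038.

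\bibitem{neumann} P.~M.~Neumann, \textit{Two combinatorial problems in group theory}, Bull. London Math. Soc. \textbf{21} (1989), 456--458.

\bibitem{tao} T.~Tao, \textit{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, blog post, 18 May 2016.

\end{thebibliography}

\end{document}
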